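\documentclass[aps,pra,reprint]{revtex4-2}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Unconventional Photon Blockade of Arbitrary Order in a Harmonic Ladder of $\chi^{(2)}$-Coupled Cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study unconventional photon blockade in $K$ coherently driven modes near the harmonics $\omega,\dots,K\omega$, coupled by a second-order nonlinearity $g$. For $K=2$, we show that the recently proposed detuning-immune blockade leaves $g^{(2)}(0)\approx8N_a$ at weak coupling, where $N_a$ is the mean photon number. We then derive two families of conditions that cancel all multiphoton amplitudes through the $K$th order in the drive. In the first, the modes have equal linewidths and detunings, and $g^{(2)}(0)\approx8N_a(F/g)^{2K-4}$ for a fundamental drive $F$. A nonperturbative bound shows that $g^{(2)}(0)$ falls exponentially with $K$ at fixed brightness. The infinite ladder is an exact two-level emitter, however weak the nonlinearity. We prove that the scaling $g^{(2)}(0)\propto N_a^{K-1}$ is optimal. In the second family, the modes have equal quality factors, and fixed drives remove the leading order of $g^{(2)}(0),\dots,g^{(K)}(0)$ at every laser detuning. At weak drive and coupling, three modes then lower $g^{(2)}(0)$ by a factor of $57.6$ on resonance, and its worst value over all detunings by a factor of $19$, with unchanged brightness. We also prove that no ladder immune to laser detuning does better than linear scaling.
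\end{abstract}

\maketitle

\section{Introduction}

A cavity in which one photon prevents the entry of a second converts laser light into a stream of single photons. Conventional photon blockade achieves this with a nonlinearity larger than the linewidth~\cite{Imamoglu,Birnbaum}, which is hard to obtain from a bulk optical material~\cite{Majumdar}.

Unconventional photon blockade (UPB) needs only a weak nonlinearity, because it cancels the two-photon amplitude by interference~\cite{Liew,Bamba,Flayac}. It has been observed with optical and microwave photons~\cite{Snijders,Vaneph}. Its weakness is that it removes one amplitude and leaves the others~\cite{Casalengua}. The residual correlation $g^{(2)}(0)$ is typically proportional to the photon number $N_a$~\cite{Flayac}, as it is for the best Gaussian states~\cite{Lemonde}. Purity is then gained only by giving up brightness.

Several works address the limits of UPB. Wang \textit{et al.} reduced the required nonlinearity and lengthened the antibunching time with cavity networks~\cite{Wang21,Wang25}, and Ohadi removed the oscillations in delay by driving a Kerr dimer in quadrature~\cite{Ohadi}. Lingenfelter \textit{et al.} obtained exact blockade from a weak Kerr effect in a strongly displaced frame~\cite{Lingenfelter}, and Dong \textit{et al.} examined its implementation~\cite{Dong}. Lu and L\"u approached perfect blockade with a strong three-body interaction~\cite{Lu}. Most recently, Abd-Rabbou and Qiao defined the \emph{order} of a blockade as the exponent $p$ in $g^{(2)}(0)\propto N_a^p$~\cite{Abd}. They bounded it by the number of excitations that the matter can hold, and showed that quantum jumps can keep $p=1$ where the usual amplitude equations predict $p=2$.

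For second-order ($\chi^{(2)}$) nonlinearities, UPB has been proposed with two and three modes~\cite{Gerace,Zhou,Lin}. Zhou \textit{et al.} drove a fundamental mode and its second harmonic together~\cite{Zhou}. Zhang \textit{et al.} found two families of optimal conditions for that device~\cite{Zhang}. Their Family~1 holds on resonance. Their Family~2 holds at every laser detuning when the second harmonic decays twice as fast as the fundamental. Both cancel only the two-photon amplitude.

In this paper, we extend the cancellation to all photon numbers by adding driven higher harmonics. One resulting family gives blockade of any prescribed order, and exact blockade in the infinite ladder. The other retains the detuning immunity of Ref.~\cite{Zhang} and is much deeper near resonance. We prove that each family has the best order possible in its class of ladders. All results are analytical and include quantum jumps.

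Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:analytical} derives the two families. Section~\ref{sec:method} sets up the treatment of the master equation, which Sec.~\ref{sec:results} uses to obtain the correlations and prove optimality. Section~\ref{sec:mechanism} explains the mechanism, Sec.~\ref{sec:comparison} compares with earlier work, and Sec.~\ref{sec:conclusion} concludes.

\section{Physical Model}
\label{sec:model}

Consider $K\ge2$ modes $a_k$ with frequencies $\omega_k$ and decay rates $\kappa_k>0$. Mode $k$ is driven with amplitude $F_k$ at frequency $k\omega_L$. The $\chi^{(2)}$ medium splits a photon of mode $j+k$ into photons of modes $j$ and $k$. In the frame of the drives,
\begin{align}
H={}&\sum_{k=1}^K\left(\Delta_kn_k+F_ka_k^\dagger+F_k^*a_k\right)\nonumber\\
&+\sum_{j+k\le K}g_{jk}\left(a_j^\dagger a_k^\dagger a_{j+k}+\mathrm{H.c.}\right).
\label{eq:H}
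\end{align}
Here $n_k=a_k^\dagger a_k$, $\Delta_k=\omega_k-k\omega_L$, the second sum runs over ordered pairs, and $g_{jk}=g_{kj}$ is real. We set $a_k=0$ for $k>K$. The state obeys
\begin{equation}
\dot\rho=-i(\tilde H\rho-\rho\tilde H^\dagger)+\sum_k\kappa_ka_k\rho a_k^\dagger,
\label{eq:master}
\end{equation}
with $\tilde H=H-\frac i2\sum_k\kappa_kn_k$. The case $K=2$ is the device of Refs.~\cite{Zhou,Zhang}.

Let $D_k=\Delta_k-i\kappa_k/2$. For the fundamental we drop the index and write $a$, $F$, $\Delta$, $\kappa$, $D$, with $F$ real. We also put
\begin{equation}
g=g_{11},\qquad \alpha=-F/D,\qquad z=-F/g .
\end{equation}
The figures of merit are the steady-state values of $N_a=\av{a^\dagger a}$ and $g^{(n)}(0)=\av{a^{\dagger n}a^n}/N_a^n$.

The total photon number is $\hat N=\sum_kn_k$. The operator $W=\sum_kkn_k$ commutes with every term of $H$ except the drives. Accordingly, we give $a_k$ the \emph{weight} $k$ and add weights in products. \emph{Weak drive} means $F\to0$ with $F_k=O(F^k)$ and the device fixed.

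\section{Analytical Results}
\label{sec:analytical}

For a polynomial $X$ in the annihilation operators, let $\cD X=[X,\tilde H]$. In particular,
\begin{align}
\cD a_k={}&D_ka_k+F_k+\sum_{i+j=k}g_{ij}a_ia_j\nonumber\\
&+2\sum_jg_{jk}a_j^\dagger a_{j+k}.
\label{eq:Da}
\end{align}
Let $\cD_0X$ be what remains after normal ordering $\cD X$ and dropping the terms that contain a creation operator. The usual weak-drive amplitudes form the linear functional $\pi$ defined by
\begin{equation}
\pi(1)=1,\qquad \pi(\cD_0X)=0 .
\label{eq:pi}
\end{equation}
For example, $\pi(a^2)=\sqrt2\,C_{20}$ in the notation of Ref.~\cite{Zhang}. These equations are solved weight by weight. The solution is unique, because every eigenvalue of the undriven $\tilde H$ with $W>0$ has a negative imaginary part.

We ask that all amplitudes with two or more photons vanish through weight $K$. The equation for $X=a_k$ then gives $u_k\equiv\pi(a_k)=-F_k/D_k$. The equation for $X=a_ja_k$ becomes
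\begin{equation}
F_ju_k+F_ku_j+2g_{jk}u_{j+k}=0 .
\end{equation}
The equations for three or more photons contain only multiphoton amplitudes, so they hold automatically. The whole cancellation is therefore equivalent to
\begin{equation}
g_{jk}\,u_{j+k}=\tfrac12(D_j+D_k)\,u_ju_k\qquad(j+k\le K).
\label{eq:closure}
\end{equation}

Substitution verifies two solutions of Eq.~\eqref{eq:closure} for every $K$. The first has equal complex detunings,
\begin{equation}
\text{Family E:}\quad D_k=D,\quad g_{jk}=g,\quad F_k=-gz^k .
\label{eq:E}
\end{equation}
The second has harmonic resonances $\omega_k=k\omega_1$ and equal quality factors,
\begin{align}
\text{Family Q:}\quad &D_k=kD,\quad g_{jk}=g\sqrt{jk(j+k)/2},\nonumber\\
&F_k=-\sqrt2\,g\,k^{3/2}\,(z/\sqrt2)^k .
\label{eq:Q}
\end{align}
In neither family do the drives depend on $\Delta$ or $\kappa$. The couplings of Family Q follow the natural scaling $\sqrt{\omega_j\omega_k\omega_{j+k}}$ of a $\chi^{(2)}$ medium with equal mode overlaps.

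For $K=2$, Family E gives the drive $F_2=-F^2/g$ of Ref.~\cite{Zhou}. Family Q gives $\kappa_2=2\kappa$ and $F_2=-2F^2/g$, which is Family~2 of Ref.~\cite{Zhang}. For $K=3$ the coupling $g_{12}\neq0$ may be arbitrary, provided that
\begin{equation}
F_3=\frac{F^3}{g\,g_{12}}\quad(\text{E}),\qquad F_3=\frac{9F^3}{2g\,g_{12}}\quad(\text{Q}).
\label{eq:F3}
\end{equation}

\section{Master-Equation Method}
\label{sec:method}

The amplitudes alone do not determine the residual correlation, so we work with the moments of Eq.~\eqref{eq:master}. For polynomials $X,Y$ in the annihilation operators, stationarity gives the exact relation
\begin{equation}
\av{Y^\dagger\,\cD X}=\av{(\cD Y)^\dagger X}.
\label{eq:stat}
\end{equation}

We first control the high Fock states. Let $Z=x^W$ with $x\ge2$. Loss changes $\av Z$ at the rate $-\sum_k\kappa_k(1-x^{-k})\av{n_kZ}$. By the Cauchy--Schwarz inequality, drive $k$ changes it at a rate of at most $2|F_k|x^{k/2}(\av Z\av{n_kZ})^{1/2}$. Hence
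\begin{equation}
\av{\hat NZ}\le\theta\av Z,\qquad \theta=\frac{16}{\min_k\kappa_k^2}\sum_k|F_k|^2x^k .
\label{eq:theta}
\end{equation}
Since $\hat N\ge W/K$, Markov's inequality gives $\av Z\le2x^{2K\theta}$. The same estimate holds with any cutoff on $W$. Removing the cutoff therefore yields a stationary state with every $\av{x^W}$ finite. For finite $K$, ``steady state'' means any such state; we do not need uniqueness.

If $\theta\le1/2$, then $\av Z-1\le\av{\hat NZ}$ gives $\av Z\le2$. At weak drive we can take $x=c/F^2$ with a small constant $c$, so
\begin{equation}
\mathrm{Prob}(W=n)\le2(F^2/c)^n .
\label{eq:tail}
\end{equation}
A normally ordered moment of total weight $w$ is thus $O(F^w)$. In Eq.~\eqref{eq:stat}, the terms of $\cD X$ and $\cD Y$ that contain a creation operator are smaller by $F^2$. Without them, the equation is solved uniquely by products of amplitudes. Induction on $w$ gives
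\begin{equation}
\av{Y^\dagger X}=\pi(Y)^*\pi(X)+O(F^{w+2}).
\label{eq:factor}
\end{equation}
This is the known pure-state factorization~\cite{Carmichael,Abd}. It shows that $N_a=|\alpha|^2+O(F^4)$ in every ladder, and that both families satisfy
\begin{equation}
g^{(n)}(0)=O(N_a),\qquad 2\le n\le K .
\label{eq:gn}
\end{equation}

We also need the next order when $\pi(a^2)=0$. Put $v=(a,a_2,a^2)^T$. Equation~\eqref{eq:Da} gives $\cD v=Mv+\text{const}+a^\dagger s+\cdots$, where
\begin{equation}
M=\begin{pmatrix}D&0&0\\0&D_2&g\\2F&2g&2D\end{pmatrix}.
\label{eq:M}
\end{equation}
The vector $s$ contains only annihilation operators. The omitted terms contain $a_l^\dagger$ with $l\ge2$ and contribute at higher order. Define
\begin{equation}
t=\pi(av)-\alpha\pi(v)=\big({-\alpha^2},\ \pi(aa_2)-\alpha u_2,\ \pi(a^3)\big)^T .
\label{eq:t}
\end{equation}
Equation~\eqref{eq:pi} with $X=av$ gives $\pi(s)=-(M+D)t$.

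Let $C_{ij}=\av{\delta v_j^\dagger\delta v_i}$ with $\delta v=v-\av v$. To leading order, Eqs.~\eqref{eq:stat} and \eqref{eq:factor} give $MC-CM^\dagger+\pi(s)t^\dagger-t\pi(s)^\dagger=0$, that is,
\begin{equation}
M(C-tt^\dagger)-(C-tt^\dagger)M^\dagger=-i\kappa\,tt^\dagger .
\end{equation}
The solution is $C=tt^\dagger+\kappa\int_0^\infty t(\tau)t(\tau)^\dagger d\tau$, with $t(\tau)=e^{-iM\tau}t$. Because $\av{a^2}=O(F^4)$, we obtain
\begin{equation}
\av{a^{\dagger2}a^2}=|t_3(0)|^2+\kappa\int_0^\infty|t_3(\tau)|^2d\tau+O(F^8).
\label{eq:residual}
\end{equation}
The first term is the three-photon population. The second describes pairs created after an emission; it is the counterpart of the jump integral of Ref.~\cite{Abd}.

\section{Results and Discussion}
\label{sec:results}

\subsection{Residual correlation of two cavities}

Let $K=2$ and $\pi(a^2)=0$, so that $gu_2=D\alpha^2$. This covers both families of Ref.~\cite{Zhang}. The weight-three equations are
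\begin{align}
&(D+D_2)\,[\pi(aa_2)-\alpha u_2]+g\,\pi(a^3)=0,\\
&D\,\pi(a^3)+2g\,\pi(aa_2)=0 .
\end{align}
With $S=D(D+D_2)$, they give
\begin{equation}
t_2(0)=\frac{2gD\alpha^3}{S-2g^2},\qquad t_3(0)=-\frac{2S\alpha^3}{S-2g^2}.
\end{equation}
For small $g$, Eq.~\eqref{eq:M} then yields $t_3(\tau)=-2\alpha^3e^{-iD\tau}$, up to relative corrections of order $g^2$. Each term of Eq.~\eqref{eq:residual} equals $4|\alpha|^6$. At weak drive and weak coupling, therefore,
\begin{equation}
g^{(2)}(0)\approx8N_a,\qquad g^{(3)}(0)\approx4,
\label{eq:eight}
\end{equation}
whatever the ratio $\kappa_2/\kappa$.

For $F=0.05\kappa$, this gives $g^{(2)}(0)\approx10^{-1.1}$ at $\Delta=0$ and $10^{-2.7}$ at $\Delta=3\kappa$. These are the two depths quoted in the detuning scan of Ref.~\cite{Zhang}. The deepening reported there is thus accounted for by the fall of $N_a$ with detuning. Equation~\eqref{eq:eight} is the benchmark at fixed brightness.

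\subsection{Blockade of arbitrary order at fixed brightness}
\label{sec:E}

We turn to Family E. Sign changes of the modes let us take $g,z>0$, and we assume $z<1$. Let $|\Phi\rangle=\sum_kF_ka_k^\dagger|0\rangle$. Since $gF_{j+k}=-F_jF_k$,
\begin{align}
H|0\rangle&=|\Phi\rangle,\\
H|\Phi\rangle&=\Delta|\Phi\rangle+\av{\Phi|\Phi}\,|0\rangle+|r\rangle,\label{eq:leak}\\
|r\rangle&=\sum_{j,k\le K,\ j+k>K}F_jF_k\,a_j^\dagger a_k^\dagger|0\rangle .
\end{align}
Loss maps $|\Phi\rangle$ to the vacuum, and $\sum_k\kappa_kn_k=\kappa\hat N$ acts on it as a scalar. The only way out of the span of $|0\rangle$ and $|\Phi\rangle$ is therefore through $|r\rangle$.

For $K=\infty$, we have $|r\rangle=0$. A ladder that starts empty is then \emph{exactly} a two-level emitter with decay rate $\kappa$ and drive $\Omega=|F|/\sqrt{1-z^2}$. Its steady state has
\begin{equation}
g^{(n)}(0)=0\quad(n\ge2),\qquad N_a=\frac{F^2}{|D|^2+2\Omega^2}.
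\label{eq:exact}
\end{equation}
This holds for every $g>0$. The confinement persists if the common $\Delta$ and $\kappa$ vary in time.

For finite $K$ we prove a bound that involves no expansion. \emph{Suppose that}
\begin{equation}
\eta\equiv\frac{2g}{\kappa}\,\frac{z(3-2z)}{(1-z)^2}<1 .
\end{equation}
\emph{Then, for all $K\ge2$ and all $\Delta$,}
\begin{equation}
\av{\hat N(\hat N-1)}\le\frac{32Kg^4}{(1-\eta)^4\kappa^4}\sum_{n>K}n^2z^{2n}.
\label{eq:bound}
\end{equation}
\emph{If also $g\le3\kappa/4$, then $N_a\ge(1-\eta)^2|\alpha|^2$, and so}
\begin{equation}
g^{(2)}(0)\le\frac{32K|D|^4}{(1-\eta)^8\kappa^4}\sum_{n>K}n^2z^{2n-4}.
\label{eq:g2bound}
\end{equation}

We begin with $W^2$. Loss contributes $\kappa(\sum_kk^2n_k-2W^2)\le-\kappa W^2$ to its rate of change. Let $\phi$ be orthogonal to the vacuum, with components $\phi_w$ of weight $w\ge1$. From $\|a_k^\dagger\phi_w\|^2\le(1+w/k)\|\phi_w\|^2$ we get
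\begin{equation}
|\av{\phi_{w+k}|[W^2,a_k^\dagger]|\phi_w}|\le(k+2)\|W\phi_{w+k}\|\,\|W\phi_w\| .
\end{equation}
Summing over $w$ and $k$, and using $2\sum_k(k+2)gz^k\le\eta\kappa$, gives
\begin{equation}
|\av{\phi|[W^2,H]|\phi}|\le\eta\kappa\|W\phi\|^2 .
\label{eq:drive}
\end{equation}
In a normalized state, a vacuum component adds at most $2f\|W\phi\|$ to the right side, where $f=\|W\Phi\|$. Stationarity of $\av{W^2}$ therefore implies
\begin{equation}
\av{W^2}^{1/2}\le\frac{2f}{(1-\eta)\kappa}.
\label{eq:W2}
\end{equation}

Next we subtract the part of $W^2$ carried by the two-level system:
\begin{equation}
\Lambda=W^2-P,\qquad P=W^2|\Phi\rangle\langle\Phi|W^2/f^2 .
\end{equation}
The Cauchy--Schwarz inequality gives $\Lambda\ge0$. On states with two or more photons $\Lambda=W^2$, so $\Lambda\ge\hat N(\hat N-1)$. Loss contributes $\kappa\sum_ka_k^\dagger Pa_k-\kappa P\ge-\kappa P$ to the rate of change of $P$. It thus contributes at most $-\kappa\Lambda$ to that of $\Lambda$.

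Write any state as $\psi=c_0|0\rangle+c_1|\Phi\rangle+\phi$, with $c_0=\av{0|\psi}$ and $c_1=\av{\Phi|W^2|\psi}/f^2$. Then
\begin{equation}
\av{\Phi|W^2|\phi}=0,\quad \Lambda\psi=W^2\phi,\quad |c_1|\le\|W\psi\|/f,
\end{equation}
and $\av{\psi|\Lambda|\psi}=\|W\phi\|^2$. By Eq.~\eqref{eq:leak},
\begin{equation}
\av{\psi|\Lambda H|\psi}=\av{\phi|W^2H|\phi}+c_1\av{\phi|W^2|r}.
\end{equation}
We take the imaginary part, apply Eq.~\eqref{eq:drive}, and average over the eigenstates of $\rho$. Stationarity of $\av\Lambda$ gives
\begin{equation}
(1-\eta)\kappa\av\Lambda\le2\|Wr\|\,\av\Lambda^{1/2}\av{W^2}^{1/2}/f .
\end{equation}
With Eq.~\eqref{eq:W2}, this is $\av\Lambda\le16\|Wr\|^2/[(1-\eta)\kappa]^4$. Finally,
\begin{equation}
\|Wr\|^2=2g^4\sum_{n=K+1}^{2K}(2K+1-n)\,n^2z^{2n},
\end{equation}
which proves Eq.~\eqref{eq:bound}.

For the brightness, stationarity of $W$ gives $\kappa\av W\le2\sum_kk|F_k||\av{a_k}|$. Hence $\av W\le4g^2z^2/[\kappa^2(1-z^2)^2]$. The equation $\av{\cD a}=0$ then gives
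\begin{equation}
|D\av a+F|\le2g\av W\le\frac{4g}{3\kappa}\,\eta\,|F|,
\end{equation}
where we used $(3-2z)(1+z)^2\ge3$. Since $N_a\ge|\av a|^2$, the remaining claims follow.

At fixed $g$ and $F$, Eq.~\eqref{eq:g2bound} tends to zero exponentially in $K$, while $N_a$ stays bounded below. The operating point $g=0.15\kappa$, $|F|=0.05\kappa$ of Ref.~\cite{Zhang} is covered, with $z=1/3$ and $\eta=0.525$. At fixed $K$ and weak drive, Eq.~\eqref{eq:bound} gives $g^{(2)}(0)=O(N_a^{K-1})$ for any $g$.

The constants in these bounds are loose, so we also compute the leading term as $g\to0$ at fixed $z$ and $K$. All moments stay bounded, by Eq.~\eqref{eq:theta} with $x=2$. Equation~\eqref{eq:stat} expresses a moment of degree $d$ as $g$ times moments of degree $d\pm1$. Iterating shows that it is $O(g^d)$. Keeping only the terms of degree $d-1$ shows that it factorizes as in Eq.~\eqref{eq:factor}, with error $O(g^{d+2})$.

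Let $b_k=a_{k+1}-za_k$ and $b=b_1$. With sums over $1\le j\le K-1$,
\begin{align}
\cD b&=Db+ga^2+2g\sum_ja_j^\dagger b_{j+1},\\
\cD a^2&=2Da^2+2gb+4g\sum_ja_j^\dagger a\,a_{j+1}.
\end{align}
To leading order in $g$, $\pi(a_k)=\alpha z^{k-1}$. The pair amplitude $\pi(a_ja_k)$ equals $\alpha^2z^{j+k-2}$ if $j+k>K$ and vanishes otherwise. Put $u=\alpha^2z^{K-1}$ and $\delta_j=\delta_{j,K-1}$. Then $\pi(b)=\pi(a^2)=0$, and
\begin{align}
\pi(b_{j+1})&=-(Du/g)\,\delta_j,\\
\pi(ba_j)=\pi(aa_{j+1})&=u\,\delta_j,\\
\pi(a^2a_j)&=-(2gu/D)\,\delta_j .
\end{align}
The last line solves $3D\pi(a^2a_j)+2g\pi(ba_j)+4g\pi(aa_{j+1})=0$.

We now use Eq.~\eqref{eq:stat} with $(Y,X)=(b,b)$, $(a^2,b)$ and $(a^2,a^2)$ in turn:
\begin{align}
\av{b^\dagger b}&=2|u|^2+O(g^6),\\
(D-2D^*)\av{a^{\dagger2}b}&=4g|u|^2(2-D/D^*)+O(g^7),\\
\kappa\av{a^{\dagger2}a^2}&=\mathrm{Im}\Big[2g\av{a^{\dagger2}b}-\frac{8g^2|u|^2}{D^*}\Big]+O(g^8).
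\end{align}
The second line gives $\av{a^{\dagger2}b}\approx-4g|u|^2/D^*$. The third then gives $\av{a^{\dagger2}a^2}\approx8g^2|u|^2/|D|^2$, that is,
\begin{equation}
g^{(2)}(0)=8N_a\left(\frac Fg\right)^{2K-4}\left[1+O(g^2/\kappa^2)\right].
\label{eq:law}
\end{equation}
For $K=2$ this agrees with Eq.~\eqref{eq:eight}. Every added harmonic multiplies $g^{(2)}(0)$ by $(F/g)^2$ and leaves the leading brightness unchanged. At the operating point above, on resonance, $N_a\approx0.01$. The leading term is $8\times10^{-2}$, $9\times10^{-3}$ and $1\times10^{-3}$ for $K=2$, $3$ and $4$.

Second order requires fewer conditions than Eq.~\eqref{eq:E}. Take $K=3$ and $D_2=D$, with any $D_3$ and any $g_{12}\ne0$. Equation~\eqref{eq:closure} is solved by
\begin{equation}
F_2=-\frac{F^2}{g},\qquad F_3=\frac{D_3F^3}{D\,g\,g_{12}} .
\end{equation}
Then $t=-\alpha^2(1,z,0)^T$ is an eigenvector of $M$, so $t_3(\tau)\equiv0$ and $g^{(2)}(0)=O(N_a^2)$. If $D_2$ is slightly mismatched and the drives still satisfy Eq.~\eqref{eq:closure}, the linear term returns only with a coefficient $O(|D_2-D|^2)$.

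\subsection{Optimality of the blockade order}
\label{sec:opt}

\emph{Consider any ladder~\eqref{eq:H}, with arbitrary couplings. Let $m$ be the smallest $k\ge2$ with $D_k\ne D$, or $m=K$ if there is none. For any drives with $F_k=O(F^k)$, there is a constant $c>0$ such that, for small $F$,}
\begin{equation}
g^{(2)}(0)\ge c\,N_a^{m-1}.
\label{eq:lower}
\end{equation}

Suppose instead that $\av{a^{\dagger2}a^2}=o(F^{2m+2})$ along a sequence $F\to0$. For polynomials $X$ in the annihilation operators with bounded coefficients, define the seminorm $\|X\|_0=\av{0|X\rho X^\dagger|0}^{1/2}$. Write $X\simeq0$ if $\|X\|_0=o(F^{m+1})$. Then $a^2\simeq0$, while $\|1\|_0\to1$ and $\|a\|_0$ is exactly of order $F$.

We first show that
\begin{equation}
X\simeq0\quad\Longrightarrow\quad Xa_k\simeq0\ \text{ and }\ \cD_0X\simeq0 .
\label{eq:ideal}
\end{equation}
Project Eq.~\eqref{eq:master} onto $W\le L=4K$, which contains all the weights used below. By Eq.~\eqref{eq:tail}, the discarded terms are $O(F^{L+1})$. With the contraction $U_\tau=e^{-i\tilde H_L\tau}$, stationarity gives, for $0\le\tau\le1$,
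\begin{align}
\rho_L={}&U_\tau\rho_LU_\tau^\dagger+\sum_k\kappa_k\int_0^\tau U_\sigma a_k\rho_La_k^\dagger U_\sigma^\dagger\,d\sigma\nonumber\\
&+O(F^{L+1}).
\end{align}
Place this between $\langle0|X$ and $X^\dagger|0\rangle$. The explicit terms are nonnegative, and $L+1>2m+2$. Hence the vectors $\langle0|XU_\tau\rho_L^{1/2}$ and $\langle0|XU_\tau a_k\rho_L^{1/2}$ have norm $o(F^{m+1})$ in $L^2[0,1]$.

By the Cayley--Hamilton theorem, their entries obey a linear differential equation of fixed order with bounded constant coefficients. For such an equation, the $L^2$ norm controls the initial value and derivative uniformly. Indeed, the Gram matrix of the fundamental solutions is positive definite and continuous in the coefficients. So $\langle0|Xa_k\rho_L^{1/2}$ and $\langle0|X\tilde H\rho_L^{1/2}$ are $o(F^{m+1})$. Since $\langle0|\cD_0X=\langle0|X\tilde H-\sum_kF_k^*\langle0|Xa_k$, Eq.~\eqref{eq:ideal} follows.

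Now let $n\le m$. Assume that $a_j\simeq c_ja$ for all $j\le n$, with $c_j$ exactly of order $F^{j-1}$. This is true for $n=1$. It implies $a_ia_j\simeq0$ for $i,j\le n$. Applying $\cD_0$ to $a_n-c_na$ gives
\begin{equation}
(D_n-D)\,c_na+(F_n-c_nF)\simeq0 .
\label{eq:step1}
\end{equation}
Multiplying by $a$ shows that $F_n-c_nF=o(F^m)$. Applying $\cD_0$ to $aa_n$ then gives
\begin{equation}
Fc_n\,a+g_{1n}\,a_{n+1}\simeq0 .
\label{eq:step2}
\end{equation}
The first term has seminorm exactly of order $F^{n+1}$, so it is not negligible. The second term must therefore be present: $n<K$ and $g_{1n}\ne0$. The assumption then holds for $n+1$, with $c_{n+1}=-Fc_n/g_{1n}$.

The induction reaches $n=m$ and forces $m<K$, so $D_m\ne D$. But then the first term of Eq.~\eqref{eq:step1} has seminorm exactly of order $F^m$, and the second has seminorm $o(F^m)$. This contradiction proves Eq.~\eqref{eq:lower}.

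Thus Family E has order exactly $K-1$, and no ladder with $K$ modes has a higher order. In particular, no tuning of the two-cavity device beats the linear law. Moreover, in a given device,
\begin{equation}
D_2-D=\omega_2-\omega_1-\omega_L-i(\kappa_2-\kappa)/2
\end{equation}
vanishes for at most one laser frequency. A ladder that blockades over a range of laser frequencies therefore cannot have order above one throughout that range. Only its coefficient can be improved.

\subsection{Detuning dependence and brightness}

Family Q improves that coefficient. A change of $\omega_L$ preserves $D_k=kD$, so Eq.~\eqref{eq:gn} holds at every laser detuning with the same drives.

For $K\ge3$ we have $\pi(aa_2)=\pi(a^3)=0$, and so $t=-\alpha^2(1,D\alpha/g,0)^T$. Eliminating $t_1$ and $t_2$ from $i\dot t=Mt$ gives
\begin{equation}
\left[(\partial_\tau+2iD)^2+2g^2\right]t_3=2D^2\alpha^3e^{-iD\tau},
\end{equation}
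with $t_3(0)=\dot t_3(0)=0$. By Parseval's theorem, $\int_0^\infty|t_3|^2d\tau$ equals
\begin{equation}
\int\frac{dy}{2\pi}\,\frac{4|D|^4|\alpha|^6}{[(y+\Delta)^2+\kappa^2/4]\;|(y+i\kappa)^2-2g^2|^2}.
\end{equation}
For real $y$, we have $|(y+i\kappa)^2-2g^2|^{-2}=\mathrm{Re}\,h(y)$, where
\begin{equation}
h(y)=\frac{iy/(2\kappa)-1}{(\kappa^2+2g^2)\,[(y+i\kappa)^2-2g^2]}
\end{equation}
is analytic in the upper half-plane. The Poisson formula evaluates the integral as $4|D|^4|\alpha|^6\,\mathrm{Re}\,h(-\Delta+i\kappa/2)/\kappa$. Equation~\eqref{eq:residual} becomes $g^{(2)}(0)=c_QN_a+O(N_a^2)$, with
\begin{equation}
c_Q=\frac{|D|^4\,(\Delta^2+45\kappa^2/4+10g^2)}{(\kappa^2+2g^2)\,\big|(\Delta+3i\kappa/2)^2-2g^2\big|^2}.
\label{eq:cQ}
\end{equation}
This is exact in $g$ and $\Delta$. On resonance,
\begin{equation}
c_Q=\frac{5\kappa^4}{4(\kappa^2+2g^2)(9\kappa^2+8g^2)}\le\frac5{36}.
\end{equation}
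At weak coupling this is $57.6$ times smaller than the coefficient in Eq.~\eqref{eq:eight}, at the same $N_a$.

The depth is also uniform in the detuning. \emph{For every $\Delta$ and $g$,}
\begin{equation}
g^{(2)}(0)\le\frac{121}{72}\,\frac{F^2}{\kappa^2}+O(F^4).
\label{eq:uniform}
\end{equation}
To see this, set $\kappa=1$, $\mu=1+2g^2$ and $\xi=\Delta^2+9/4-2g^2$. Then
\begin{equation}
\frac{c_Q}{|D|^2}=\frac{(\xi+\mu-3)(\xi+6\mu+3)}{\mu\,(\xi^2+9\mu-9)} .
\end{equation}
The denominator times $121/72$, minus the numerator, equals
\begin{equation}
\frac{\mu}{72}(7\xi-36)^2+(\mu-1)\Big[\xi^2+\frac{73\mu-72}{8}\Big],
\end{equation}
which is nonnegative because $\mu\ge1$.

At weak coupling, the two-cavity value reaches $32F^2/\kappa^2$ on resonance. The worst case over all detunings is therefore lowered by a factor of $19$, with the same brightness curve $N_a(\Delta)$. The gain does not hold at every detuning. At weak coupling, $c_Q<8$ for $|\Delta|\le2.1\kappa$, but $c_Q>8$ for $|\Delta|\ge2.2\kappa$, where the brightness has already fallen twentyfold. The weak-drive formulas of this subsection also require $|F|\ll g,\kappa$.

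\section{Physical Mechanism}
\label{sec:mechanism}

Each photon pair $a_j^\dagger a_k^\dagger|0\rangle$ can be created in two ways. A drive can add a photon to one already present, or a photon of mode $j+k$ can split. Equation~\eqref{eq:closure} makes these pathways cancel for every pair with $j+k\le K$. The two-cavity scheme cancels only the pair $(1,1)$. It leaves the pair $(1,2)$, which converts into three fundamental photons. The third harmonic closes that route, and each further harmonic closes the next one.

The cancellation must also survive photon emission. When the ladder holds at most one photon, an emission resets it to the vacuum. To leading order, the amplitudes then recover as $u_k(1-e^{-iD_k\tau})$. In Family E they recover at the same rate, so the pathways stay balanced at all times. In Family Q the second harmonic recovers twice as fast as the fundamental. The resulting brief imbalance produces the small residual in Eq.~\eqref{eq:cQ}. Balance after an emission needs $D_2=D$, whereas immunity to the laser frequency with fixed drives needs $D_2=2D$. This is why the two families are distinct.

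\section{Comparison With Previous Works}
\label{sec:comparison}

\begin{table*}[t]
\caption{Blockade in the fundamental mode. For finite $K$, the entries are leading terms at weak drive and weak coupling. The last row is exact for $|F|<g$.}
\label{tab:compare}
\renewcommand{\arraystretch}{1.4}
\begin{ruledtabular}
\begin{tabular}{lcccl}
Case & Parameters & $g^{(2)}(0)$ & $g^{(3)}(0)$ & Detuning tolerated\\
\hline
Ref.~\cite{Zhou}; Family 1 of Ref.~\cite{Zhang} & $K=2$, $\Delta=0$ & $8N_a$ & $4$ & None\\
Family 2 of Ref.~\cite{Zhang} & $K=2$, $D_2=2D$ & $8N_a$ & $4$ & Any laser detuning\\
Family Q & $K\ge3$, $D_k=kD$ & $5N_a/36$ at $\Delta=0$ & $O(N_a)$ & Any laser detuning\\
Family E & $K\ge3$, $D_k=D$ & $8N_a(F/g)^{2K-4}$ & $O(N_a)$ & Any common mode offset\\
Family E & $K=\infty$, $D_k=D$ & $0$ & $0$ & Any common mode offset\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:compare} sets the two families beside the two-cavity results. They tolerate different perturbations. Family Q, like Family 2 of Ref.~\cite{Zhang}, tolerates any shift of the laser. Family E requires $\omega_k=k\omega_L+\Delta$. Its laser must match the mode spacing, while the common offset $\Delta$ is free. Section~\ref{sec:opt} shows that some such restriction is unavoidable above first order.

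Both families can go below the Gaussian limit of Ref.~\cite{Lemonde}. For a Gaussian state with mean field $\alpha$, Wick's theorem gives $\av{a^{\dagger2}a^2}=|\alpha^2+\av{\delta a^2}|^2+4|\alpha|^2\bar n+2\bar n^2$. Here $\bar n=\av{\delta a^\dagger\delta a}$ obeys $\bar n(\bar n+1)\ge|\av{\delta a^2}|^2$, so $g^{(2)}(0)\ge4N_a[1-o(1)]$ at small $N_a$. Three modes already violate this inequality at any $g>0$, for sufficiently weak drive.

The bound of Ref.~\cite{Abd} concerns matter of finite excitation capacity, with drives and losses that carry one quantum. It does not cover the present model, whose auxiliary modes are bosonic and exchange $k$ quanta at a time. Equation~\eqref{eq:lower} is the corresponding bound for harmonic ladders, and Family E attains it for every $K$.

The idea of closing a Fock ladder exactly, by cancelling a linear drive against a nonlinear term, is due to Lingenfelter \textit{et al.}~\cite{Lingenfelter}. Their Kerr scheme confines the field in a frame displaced by a large coherent amplitude. Family E confines the bare field, using only drives weaker than $g$ and ordinary one-photon loss. It needs neither a displacement nor the strong coupling of Ref.~\cite{Lu}. In return, its brightness in the fundamental is limited to $N_a\lesssim g^2/|D|^2$, whereas those schemes can reach photon numbers of order one.

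The other cost is hardware. Each order requires one more resonance and one more phase-locked drive, and for $K\ge4$ the couplings must be matched as well. The three-mode cases, which leave $g_{12}$ free, are the natural first test. Thermal photons, independent dephasing of the modes and Kerr terms lie outside the model.

\section{Conclusion}
\label{sec:conclusion}

The two-cavity $\chi^{(2)}$ blockade is the first member of two infinite families. With equal linewidths and detunings, $K$ harmonics give $g^{(2)}(0)\propto N_a^{K-1}$, which is the best possible order. At fixed brightness the correlation falls exponentially with $K$, and it vanishes exactly in the infinite ladder. With equal quality factors, the blockade is immune to laser detuning and suppresses the correlations up to order $K$ together. A single added harmonic then lowers the resonant weak-coupling value from $8N_a$ to $5N_a/36$. Weak second-order nonlinearities can therefore gain single-photon purity from additional modes, without reducing the photon number.

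\end{document}
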